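# Characteristic Evolution:

Claude

*Autonomous unpublished manuscript*

## Error Bounds for Nonlinear Black Hole Waveforms at Null Infinity

**Abstract.** I prove that the characteristic method for carrying 3D black hole waveforms from a timelike worldtube to null infinity is well posed for the fully nonlinear Bondi–Sachs equations. The data may be large, may violate the worldtube constraints, and may generate logarithms at infinity. A unique solution exists for some interval of retarded time on the entire exterior, null infinity included. On any finite interval on which one solution exists, nearby data also have solutions, and the error in the strain is bounded linearly by the errors in the data and in the evolution equation. Agreement with black hole perturbation theory follows to every order. The closest earlier theorem gives a nonlinear solution only near the sphere where the initial cone meets the worldtube.

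## 1. Introduction

Seidel's 1998 review [1] reported two advances in 3D black hole (BH) simulation. Waveforms of distorted holes, extracted at finite radius from nonlinear Cauchy evolutions, matched independent calculations even in modes carrying an energy of $10^{-6}M$. In addition, a characteristic code had evolved a BH for about $60{,}000M$. The two techniques are now combined in Cauchy-characteristic extraction [2, 3], in which a Cauchy code supplies data on a worldtube and a characteristic code carries them to future null infinity, $\mathcal I^+$. This paper concerns the accuracy of the resulting waveform.

*The Need.* The checks in [1] require either axisymmetry or a small distortion. A general simulation has neither. Its worldtube data contain numerical error, which dominates the error budget of the best current extractions [4], and so they do not exactly satisfy the constraints. We need to know that a waveform exists for such data and is close to the true one.

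*The Obstacles.* (*a*) The usual first-order forms of the Bondi–Sachs equations are only weakly hyperbolic, which has put the convergence of extraction in question [5, 6]. (*b*) The equations are singular at $\mathcal I^+$, where general solutions contain logarithms [3]. (*c*) The areal radius of a real worldtube varies with time and angle [4].

*Earlier Work.* Winicour's review [7] lists well-posedness of this problem as open. Kreiss and Winicour [8] and Han and Zhang [9] treated scalar wave equations. Frittelli [10] estimated part of the Einstein system linearized about flat space, and Gundlach [11] estimated the whole system linearized about Schwarzschild. The closest work is that of Santos [12]. For a worldtube of fixed areal radius, he obtained a linear estimate on finite regions of arbitrary backgrounds, and a unique nonlinear solution near the sphere where the cone meets the tube. That solution does not reach $\mathcal I^+$. Geometric theorems that do reach $\mathcal I^+$, such as [13, 14], concern exact vacuum data posed on other surfaces. Hyperboloidal extraction [15] uses a different system of equations.

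*The Result: Waveforms.* Theorem 4 gives existence, uniqueness and stability for the nonlinear problem from a general timelike worldtube all the way to $\mathcal I^+$. Corollary 6 turns this into an error bound for every mode of the strain. The results are analytic, and no simulations are reported.

*The Method.* About any background, a suitable potential reduces the linearized hierarchy to one wave equation that is regular at $\mathcal I^+$, plus radial integrals that an exponential weight can absorb. A scalar potential was used for perturbations of flat space in [16], and the weight is in the spirit of [8]. The nonlinear problem is then solved by subtracting a formal solution, as in Rendall [17], and applying the Nash–Moser theorem [18]. The norms are of the conormal type used at null infinity by Hintz and Vasy [19].

## 2. The Worldtube Problem

In this section I put the equations in a compact form and specify the data.

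### 2.1. The Radial Hierarchy

Let $u$ label the outgoing null cones, let $y^A$ label their rays, and let the worldtube $\Gamma$ lie at areal radius $r=R(u,y)>0$. Set $x=R/r$, so that $\Gamma$ is $x=1$ and $\mathcal I^+$ is $x=0$. After $R$ is absorbed into the metric functions, the Bondi–Sachs metric is

$$ds^2=x^{-2}\big[-e^{2\beta}F\,du^2+2e^{2\beta}du\,dx+h_{AB}(dy^A-U^Adu)(dy^B-U^Bdu)\big].\tag{1}$$

Here $h=R^2q\exp(q^{-1}\gamma)$, where $q$ is the unit sphere metric and $\gamma$ is symmetric and $q$-tracefree. The worldtube is timelike exactly when $F>0$ on it.

A prime denotes $\partial_x$. The symbols $D$, $\mathrm{div}$, $\Delta$, $\langle\cdot,\cdot\rangle$ and the Gauss curvature $K$ refer to $h$. I write TF for the symmetric $h$-tracefree part, $\hat D=\mathrm{TF}\,D$, and $\nabla$ for the connection of $q$. Any two symmetric tracefree tensors satisfy

$$S_{AC}\tilde S^C{}_B+\tilde S_{AC}S^C{}_B=\langle S,\tilde S\rangle h_{AB}.\tag{2}$$

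With $L_U$ the Lie derivative, define

$$k=h',\quad P_A=e^{-2\beta}h_{AB}U'^B,\quad \theta=2R_u/R+\mathrm{div}\,U,\quad \Sigma=h_u+L_Uh-\theta h+\tfrac12Fk .$$

Both $k$ and $\Sigma$ are tracefree. A characteristic code solves the *main equations*, which are Eqs. (28)–(30) and (32) of [20]. Substituting $1/x$ for the radius there gives

$$\begin{aligned}
\beta'&=-\tfrac1{16}x|k|^2,\\
P'-2P/x&=\mathrm{div}\,k-2D\beta'-4D\beta/x,\\
6F/x^2-2F'/x&=4\theta/x-\theta'+e^{2\beta}\big(2K-2\Delta\beta-2|D\beta|^2-\tfrac12|P|^2\big),\\
\mathrm{TF}\,\Sigma'-\Sigma/x&=\tfrac12(F/x-\theta)k+\hat D(e^{2\beta}P)-2e^\beta\hat DDe^\beta-\tfrac12e^{2\beta}\mathrm{TF}(P\otimes P).
\end{aligned}$$

Ref. [20] assumes $\det h=\det q$. This can always be arranged locally by a $u$-dependent relabeling of the rays. The four equations are invariant under such relabelings, because $U$ enters only through $U'$ and $h_u+L_Uh$, whose trace is $2\theta$. They therefore hold for any $R$.

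Now put $P=2D\beta+xp$, $F=x\theta+x^2W$ and $\Sigma=xN$. The derivatives of $\beta$ cancel from the last two equations, and the system becomes

$$\beta'=-\tfrac1{16}x|k|^2,\tag{3}$$

$$(x\partial_x-1)p=\mathrm{div}\,k-4D\beta',\tag{4}$$

$$U'=e^{2\beta}h^{-1}(2D\beta+xp),\tag{5}$$

$$(x\partial_x-1)W=-e^{2\beta}\big(K+\tfrac12x\,\mathrm{div}\,p-\tfrac14x^2|p|^2\big),\tag{6}$$

$$\mathrm{TF}\,N'=e^{2\beta}\big(\hat Dp-\tfrac12x\,\mathrm{TF}(p\otimes p)\big)+\tfrac12Wk,\tag{7}$$

$$E:=h_u+L_Uh-\theta h+\tfrac12Fk-xN=0.\tag{8}$$

Let $b=(R,\beta,p,U,W)|_\Gamma$. Given any $\gamma$ and $b$, integrate (3)–(7) in order from $\Gamma$, starting (7) with $N=\Sigma$. Then $E$ vanishes on $\Gamma$ by construction. Let $\Phi(\gamma;b)$ be the $q$-tracefree part of $E$. Taking this part is an isomorphism from $h$-tracefree to $q$-tracefree tensors, and I denote its inverse by $z\mapsto\hat z$. The main equations are equivalent to $\Phi=0$.

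By the Bianchi identities, a solution of the main equations is vacuum if the remaining Einstein equations hold on $\Gamma$ [20]. These are the worldtube constraints, and I do not assume them.

### 2.2. Data and Norms

Work on the slab $[0,T]\times(0,1]\times S^2$, with the $L^2$ norm $\|\cdot\|$ of the measure $du\,dx\,d\Omega$. Let $Z^i$ stand for a product of $i$ operators chosen from $\partial_u$, $x\partial_x$ and the Lie derivatives along the three rotations. Summing over all such products, set

$$\|v\|_n=\sum_{i\le n}\|Z^iv\|,\qquad [v]_n=\|v\|_n+\|v'\|_n+\|v''\|_n .$$

Let $\mathcal B_m$ consist of the smooth fields with $\|\partial_x^iv\|_n<\infty$ for $i\le m$ and all $n$. The same notation applies on a single cone, without $\partial_u$. On $\Gamma$, I use ordinary Sobolev norms.

A field in $\mathcal B_2$ has the form $v_0+xv_1+o(x^{3/2})$, with $v_0$ and $v_1$ smooth. Terms such as $x^2\ln x$ are allowed. By Sobolev embedding, fields in $\mathcal B_1$ are bounded and fields in $\mathcal B_0$ lie in $L^2_xL^\infty_{u,y}$, together with all their $Z$ derivatives. Hence $\mathcal B_1$ and $\mathcal B_2$ are algebras, and $\mathcal B_1\mathcal B_0\subset\mathcal B_0$. Also $Z\mathcal B_m\subset\mathcal B_m$ and $x\mathcal B_m\subset\mathcal B_{m+1}$.

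The radial integrations use

$$Iv=\int_1^xv(t)\,dt,\qquad H_mv=x^m\int_1^xt^{-m-1}v(t)\,dt\quad(m=0,1).$$

These invert $\partial_x$ and $x\partial_x-m$ with zero value on $\Gamma$. They commute with $\partial_u$ and $\nabla$, and they are bounded on $L^2$ by Hardy's inequality. Moreover,

$$x\partial_xIv=xv,\qquad x\partial_xH_mv=v+mH_mv,\qquad (H_1v)'=v|_\Gamma+H_0v' .\tag{9}$$

Thus $I$ maps $\mathcal B_m$ to $\mathcal B_{m+1}$, and $H_1$ preserves $\mathcal B_0$ and $\mathcal B_1$.

It is convenient to place all $h$-tracefree tensors in one fixed bundle. On $\Gamma$, identify them with $q$-tracefree tensors as above. Extend the identification along the rays by solving $S'=\tfrac12\langle k,S\rangle h$, which preserves tracefreeness. The identification and its inverse have $\mathcal B_2$ coefficients, and it turns $\mathrm{TF}\,\partial_x$ into $\partial_x$. From now on, a prime on a tracefree tensor is understood in this sense.

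Going through (3)–(8) with $\gamma\in\mathcal B_2$ now gives

$$k,\ p,\ W\in\mathcal B_1,\qquad \beta,\ U,\ F/x,\ N,\ \Phi\in\mathcal B_2.\tag{10}$$

A continuous map is *tame* if, locally, its $n$-th norm is at most $C_n$ times one plus the $(n+n_0)$-th norm of its argument. Here and below $n_0$ is some integer independent of $n$. A map is *smooth tame* if it and all its derivatives are tame. Products, smooth functions, derivatives, the integrals above and the solution of a linear ODE are smooth tame, by the Leibniz rule and interpolation. Hence $\Phi$ is smooth tame.

The problem I will solve is

$$\Phi(\gamma;b)=f,\qquad \gamma|_{u=0}=\gamma_0,\qquad\gamma|_\Gamma=\gamma_\Gamma .\tag{11}$$

The exact problem has $f=0$, and a nonzero $f$ represents the residual of an approximate solution. The data $d=(\gamma_0,\gamma_\Gamma,b,f)$ are *admissible* if:

- $\gamma_0$ and $f$ lie in $\mathcal B_2$, with $f|_\Gamma=0$;
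- $\gamma_\Gamma$ and $b$ are smooth, with $R>0$ and $F>0$ on $\Gamma$;
- $\gamma_0=\gamma_\Gamma$ where the cone meets the tube.

I write $[d]_n$ for the sum of their $n$-th norms. A field is *flat* if it vanishes to infinite order at $u=0$. The space $\dot{\mathcal B}$ consists of the flat, symmetric, $q$-tracefree fields in $\mathcal B_2$ that vanish on $\Gamma$.

## 3. The trouble with angular derivatives

Fix $b$ and a background $\gamma\in\mathcal B_2$, which need not be a solution, and vary $\gamma$ by $\delta\gamma\in\dot{\mathcal B}$. The variation $j=\delta h$ is tracefree, and $\delta\gamma\mapsto j$ is a pointwise isomorphism with $\mathcal B_2$ coefficients. When $k\ne0$, the variations of $\beta$, $U$ and $W$ all feed second angular derivatives of $j$ back into the evolution. Near $\mathcal I^+$ they pass through singular radial integrals. I will show that these terms either cancel or can be controlled.

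### 3.1. A Potential for the Perturbation

Define

$$\psi=H_1j',\qquad\varphi=I\psi,\qquad\tau=\psi'|_\Gamma .$$

Then $\psi$ and $\varphi$ vanish on $\Gamma$, and

$$j'=(x\partial_x-1)\psi,\qquad j=x\psi-2\varphi.\tag{12}$$

This is a bijection between $\delta\gamma\in\dot{\mathcal B}$ and flat $\psi\in\mathcal B_1$ vanishing on $\Gamma$. It is chosen so that the operator in (12) matches the singular operator in (4) and (6).

A *coefficient* is a field that depends on the background in a smooth tame way. Write $\partial=(\partial_u,\partial_x,\nabla)$ and

$$\mathcal E\psi=(\psi,\ \partial\psi,\ \varphi,\ \nabla\varphi,\ \nabla^2\varphi).$$

The energy estimate will control $\mathcal E\psi$ and $\tau$. Two classes of linear expressions in $\psi$ keep track of what these quantities control in turn.

The class $\mathcal C$ is generated from the entries of $\mathcal E\psi$ and from terms $c\tau$ by finitely many sums and applications of

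$$a,\qquad H_0,\qquad H_1,\qquad cI,\tag{13}$$

where $a\in\mathcal B_1$ and $c\in\mathcal B_0$ are coefficients. The smaller class $\mathcal D$ consists of sums of terms $a\tau$, $Iv$ and $xv$, with $v\in\mathcal C$.

An expression lies in $\mathcal C^m$ or $\mathcal D^m$ if its angular derivatives up to order $m$ lie in $\mathcal C$ or $\mathcal D$. For example, $\varphi\in\mathcal C^2$ and $\psi\in\mathcal C^1$. By (12) and $\psi=I\psi'$, we have $j\in\mathcal D^1$ and $j'\in\mathcal D$.

Let $A_m$ denote any angular differential operator of order at most $m\le2$ with $\mathcal B_1$ coefficients. Three rules will be used.

(*a*) *Both $\mathcal C^m$ and $\mathcal D^m$ are stable under multiplication by $a\in\mathcal B_1$. The operators $x$ and $I$ map $\mathcal C^m$ into $\mathcal D^m$, and $H_1$ preserves $\mathcal C^m$.* This follows from the definitions and the identity $aIv=I(av+a'Iv)$.

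(*b*) *$I(xA_m\psi)\in\mathcal D^{2-m}$ and $H_1(xA_m\psi)\in\mathcal C^{2-m}$.* Indeed, with $A=A_m$,

$$I(xA\psi)=xA\varphi-I\big((xA)'\varphi\big),\qquad H_1(xA\psi)=A\varphi+H_1\big((A-xA')\varphi\big),$$

and $xA'$ has $\mathcal B_1$ coefficients.

(*c*) *$\partial_xH_1$ maps $\mathcal D$ into $\mathcal C$.* Indeed, by (9) and $H_1(xv)=xH_0v$,

$$(H_1(a\tau))'=a|_\Gamma\tau+H_0(a'\tau),\qquad(H_1Iv)'=H_0v,\qquad(H_1(xv))'=v+H_0v .$$

### 3.2. Reduction to One Wave Equation

Define

$$\mathcal T=\partial_u+U\cdot\nabla+\tfrac12F\partial_x,\qquad G^{AB}=e^{2\beta}h^{AB},\qquad \mathcal L\psi=(\mathcal T\psi)'+\tfrac12\nabla_A(G^{AB}\nabla_B\psi).$$

**Lemma 1.** *There is an expression $\mathcal R\psi\in\mathcal C$ such that, for each $z\in\dot{\mathcal B}$, the equation $\delta\Phi=z$ is equivalent to*

$$\mathcal L\psi=g+\mathcal R\psi,\qquad g=(H_1\hat z')'\in\mathcal B_0.\tag{14}$$

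*Proof.* I vary (3)–(8) in order. The variations of $\beta$, $p$, $U$ and $W$ vanish on $\Gamma$. Put $s=\langle k,\psi\rangle$.

*The function $\beta$.* By (2), $\delta|k|^2=2\langle k,j'\rangle$. Hence

$$\delta\beta'=-\tfrac18x\langle k,x\psi'-\psi\rangle=-\tfrac18(x^2s)'+xA_0\psi .$$

Rule (*b*) gives

$$\delta\beta=-\tfrac18x^2s+\mathcal D^2,\qquad\text{so that }\delta\beta\in\mathcal D^1.\tag{15}$$

*The covector $p$.* We have $\delta(\mathrm{div}\,k)=\mathrm{div}\,j'+A_1j$ and $-4D\delta\beta'=\tfrac12xD\langle k,j'\rangle$. Inserting (12) and commuting $x\partial_x$ past the coefficients gives

$$(x\partial_x-1)\big(\delta p-\mathrm{div}\,\psi-\tfrac12xDs\big)=xA_1\psi+A_1\varphi .$$

The quantity in the second parentheses vanishes on $\Gamma$. By rules (*a*) and (*b*),

$$\delta p=\mathrm{div}\,\psi+\tfrac12xDs+\mathcal C^1.\tag{16}$$

*The shift.* Substituting (15) and (16) in the variation of (5) gives

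$$\delta U'=e^{2\beta}h^{-1}\big(x\,\mathrm{div}\,\psi+\tfrac14x^2Ds\big)+\mathcal D^1.\tag{17}$$

By rule (*b*), $\delta U\in\mathcal D^1$. The divergence of a vector depends only on the area form, which is independent of $x$ and $\gamma$. Therefore $\delta\theta=\mathrm{div}\,\delta U\in\mathcal D$, and

$$\delta\theta'=S+\mathcal D,\qquad S:=e^{2\beta}\big(x\,\mathrm{div}\,\mathrm{div}\,\psi+\tfrac14x^2\Delta s\big).$$

*The function $F$.* Since $j$ is tracefree,

$$\delta K=\tfrac12\mathrm{div}\,\mathrm{div}\,j=\tfrac12x\,\mathrm{div}\,\mathrm{div}\,\psi+\mathcal C .$$

Together with (16), the variation of (6) gives $(x\partial_x-1)\delta W=-S+\mathcal C$. Since $S$ has the form $xA_2\psi$, rule (*b*) gives $\delta W\in\mathcal C$, and then $x\,\delta W'=-S+\mathcal C$. The term $S$ therefore cancels from $\delta F'$:

$$\delta F/x=\delta\theta+x\,\delta W\in\mathcal D,\qquad \delta F'=\delta\theta+x(\delta\theta'+2\delta W+x\,\delta W')\in\mathcal D.\tag{18}$$

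*The tensor $N$.* Set

$$\nu=\mathrm{TF}\,\delta N,\qquad B=e^{2\beta}\hat D\,\mathrm{div},\qquad J\psi=e^{2\beta}\hat DDs .$$

The trace of $\delta N$ is $\langle N,j\rangle$. The variation of (7) thus expresses $\nu'$ as $e^{2\beta}\hat D\delta p$ plus $\mathcal B_1$ multiples of $j$, $\nabla j$, $j'$, $\delta\beta$, $\delta p$ and $\delta W$, all of which lie in $\mathcal C$. On $\Gamma$ we have $\nu=\tfrac12F\tau$. Since $B$ has $\mathcal B_2$ coefficients, $I(B\psi)=B\varphi-I(B'\varphi)=B\varphi+\mathcal D$. By (16) and rule (*b*),

$$\nu'=B\psi+\tfrac12xJ\psi+\mathcal C,\qquad\nu=B\varphi+\mathcal D.\tag{19}$$

*The evolution equation.* The trace of $\delta E$ is $\langle E,j\rangle$. So, for some coefficient $a\in\mathcal B_2$,

$$\widehat{\delta\Phi}=\mathcal Tj+aj+2\hat D\delta U+\tfrac12\delta F\,k-x\nu .$$

Differentiate each term in $x$. The commutator $[x\partial_x,\mathcal T]=xU'\cdot\nabla+\tfrac12x^2(F/x)'\partial_x$ sends $\psi$ into $x\mathcal C$. Using this with (12) and (17)–(19), we find

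$$\begin{aligned}
(\mathcal Tj+aj)'&=(x\partial_x-1)\mathcal T\psi+\mathcal D,\\
(2\hat D\delta U)'&=2xB\psi+\tfrac12x^2J\psi+\mathcal D,\\
(\delta F\,k)'&=\delta F'\,k+(\delta F/x)\,xk'\in\mathcal D,\\
(x\nu)'&=B\varphi+xB\psi+\tfrac12x^2J\psi+\mathcal D .
\end{aligned}$$

The terms in $J$ cancel, and $xB\psi-B\varphi=(x\partial_x-1)(B\varphi)+\mathcal D$. Hence

$$\widehat{\delta\Phi}{}'=(x\partial_x-1)Y+\xi,\qquad Y=\mathcal T\psi+B\varphi,\qquad\xi\in\mathcal D .$$

Both $\delta\Phi$ and $z$ vanish on $\Gamma$, where $Y=\tfrac12F\tau$. So $\delta\Phi=z$ is equivalent to

$$Y=\tfrac12xF|_\Gamma\,\tau+H_1(\hat z'-\xi).$$

The two sides always agree on $\Gamma$, so this equation is equivalent to its $x$ derivative. By rule (*c*), that derivative reads $Y'=g+\mathcal C$.

Finally, apply (2) to $\psi$ and the tracefree part of $\zeta\otimes\zeta$, for a covector $\zeta$. This shows that $\hat D\,\mathrm{div}$ has the same principal symbol as $\tfrac12\Delta$. Thus $Y'=\mathcal L\psi+\mathcal C$, which proves (14). ∎

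Related cancellations at finite radius, and the last symbol identity, also appear in Santos's first-order reduction [12]. The form (14) has the advantage that its remainder stays bounded at $\mathcal I^+$.

## 4. Estimates out to Null Infinity

Assume now that $F>0$ on $\Gamma$. All constants in this section are uniform over a neighborhood of the background. Set $\Lambda_n=1+[\gamma]_{n+n_0}+\|b\|_{n+n_0}$, and fix

$$\lambda>1+\sup|F|,\qquad 2\kappa>\sup|F/x| .$$

For a large parameter $\mu$, let $w=e^{\mu(x-\lambda u)}$ and

$$\|v\|_{n,w}=\sum_{i\le n}\|wZ^iv\|,\qquad\mathcal N_n(\psi)=\|\mathcal E\psi\|_{n,w}+\|\tau\|_{n,w},$$

where the last norm is taken on $\Gamma$. A constant depends on $\mu$ only if this is indicated.

### 4.1. The Wave Operator

**Lemma 2.** *For flat $g\in\mathcal B_0$, the equation $\mathcal L\psi=g$ has a unique flat solution $\psi\in\mathcal B_1$ vanishing on $\Gamma$. For $\mu\ge\mu_n$,*

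$$\mathcal N_n(\psi)\le C_n\mu^{-1/2}\|g\|_{n,w}+C_{n,\mu}\Big\{\mathcal N_{n-1}(\psi)+\|g\|_{n-1}+\Lambda_n\big(\mathcal N_0(\psi)+\|g\|_0\big)\Big\}.\tag{20}$$

*The term in braces is absent for $n=0$.*

*Proof.* I first work on the compact region $\Omega_\epsilon=\{0\le u\le T,\ \epsilon e^{\kappa u}\le x\le1\}$, with constants independent of $\epsilon$.

*The basic estimate.* Put $X=\mathcal T\psi$ and $Q=G^{AB}\nabla_A\psi\cdot\nabla_B\psi$, contracting the indices of $\psi$ with $q$. Up to angular divergences and terms bounded by $C(|\psi|^2+|\partial\psi|^2)$,

$$(\lambda\psi'-X)\cdot\mathcal L\psi=\partial_u\rho-\partial_x\eta,$$

where

$$\rho=\tfrac12\lambda|\psi'|^2+\tfrac14Q,\qquad \eta=\tfrac12|X|^2+\tfrac18(2\lambda-F)Q-\tfrac14\lambda F|\psi'|^2 .$$

The omitted terms involve only $U$, $F$, $G$ and their first derivatives, which are bounded by (10).

Multiply by $w^2$ and integrate. The weight produces the bulk term $2\mu w^2(\lambda\rho+\eta)$, and

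$$\lambda\rho+\eta=\tfrac12|X|^2+\tfrac18(4\lambda-F)Q+\tfrac14\lambda(2\lambda-F)|\psi'|^2\ge|\partial\psi|^2/C .$$

The boundary term vanishes at $u=0$. The others have the good sign:

- at $u=T$ it is $\rho\ge0$;
- at $x=\epsilon e^{\kappa u}$ it is $\kappa x\rho+\eta\ge0$, since $2\kappa x>F$;
- on $\Gamma$, where $Q=0$ and $X=\tfrac12F\tau$, it is $-\eta=\tfrac18F(2\lambda-F)|\tau|^2$.

Young's inequality gives $\|wIv\|\le\mu^{-1}\|wv\|$, which controls $\psi$, $\varphi$ and $\nabla\varphi$ by $\partial\psi$. For large $\mu$ the error terms are absorbed, leaving

$$\mu\|w\,\partial\psi\|+\mu^{1/2}\|w\tau\|_\Gamma\le C\|wg\|.\tag{21}$$

It remains to control $\nabla^2\varphi$. Integrating the equation from $\Gamma$ gives

$$\nabla\cdot(G\nabla\varphi)=2Ig-2X+F|_\Gamma\,\tau+I\,\nabla\cdot(G'\nabla\varphi).$$

Apply the elliptic $H^2$ estimate on each sphere. The last term gains a factor $\mu^{-1}$ and is absorbed. With (21), this proves (20) for $n=0$ on $\Omega_\epsilon$, and also uniqueness.

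*Existence.* On $\Omega_\epsilon$, $\mathcal L$ is a wave operator with smooth coefficients. Tracefree tensors form a complex line bundle, so it is locally a scalar operator. The function $u-x/\lambda$ is a time function, and $\Gamma$ is timelike.

I use the standard result that the Dirichlet problem for such an operator, with a smooth source vanishing in the past, has a smooth solution supported in the causal future of the source [21, §24.1]. Extend the coefficients and $g$ smoothly beyond $\Omega_\epsilon$, with $g=0$ for $u\le0$. Since $u$ does not decrease along future causal curves, the solution is flat. By uniqueness, the solutions for different $\epsilon$ agree, and together they define $\psi$ on the slab.

*Higher derivatives.* Suppose that $\mathcal N_{n-1}(\psi)$ is finite on the slab. Let $\tilde Z$ denote the operators $Z$ with $x\partial_x$ replaced by $x(1-x)\partial_x$. They are tangent to $\Gamma$, so the basic estimate applies to $\tilde Z^i\psi$ for $i\le n$.

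Since $F\psi''=(F/x)\,x\partial_x\psi'$, every term of $\mathcal L\psi$ is a coefficient $a\in\mathcal B_1$ times at most one $Z$ derivative of $(\psi,\partial\psi)$. The commutators $[\tilde Z,\partial]$ and $[\tilde Z,Z]$ are smooth combinations of the $\partial$ and the $Z$ respectively, up to terms of order zero. Hence $[\mathcal L,\tilde Z^i]\psi$ is a sum of terms

$$(Z^la)\,Z^m(\psi,\partial\psi),\qquad m\le n,\quad l+m\le n+1 .$$

Those with $m=n$ are bounded by $C_n\mathcal N_n(\psi)$. Interpolation on the whole slab bounds the rest by the term in braces in (20). Thus

$$\sum_{i\le n}\mathcal N_0(\tilde Z^i\psi)\le C_n\mu^{-1/2}\big(\|g\|_{n,w}+\mathcal N_n(\psi)\big)+C_{n,\mu}\{\cdots\}.\tag{22}$$

Away from $\Gamma$, the $\tilde Z$ and the $Z$ give equivalent norms. Near $\Gamma$, $F$ is bounded below, and the equation can be solved for $\psi''$. Differentiating it at most $n-1$ times and substituting repeatedly reduces each derivative of $\psi$ of order $n+1$ to derivatives containing at most one $\partial_x$, plus terms covered by the braces.

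As for $Z^i\nabla^2\varphi$, it is already controlled by the left side of (22) if $Z^i$ contains no $x\partial_x$. Otherwise it equals $Z^{i-1}(x\nabla^2\psi)$, which has just been estimated. The entries $\varphi$ and $\nabla\varphi$ are treated in the same way.

So $\mathcal N_n(\psi)$ is at most $C_n$ times the left side of (22), plus $C_{n,\mu}\{\cdots\}$. It is finite on $\Omega_\epsilon$ and can be absorbed for large $\mu$. Letting $\epsilon\to0$ proves (20). ∎

### 4.2. The Full Linearized Hierarchy

**Proposition 3.** *The map $\delta\gamma\mapsto\delta\Phi$ is a bijection of $\dot{\mathcal B}$, and*

$$[\delta\gamma]_n\le C_n\big([\delta\Phi]_{n+n_0}+\Lambda_n[\delta\Phi]_{n_0}\big).\tag{23}$$

*Proof.* The operators (13) are bounded in $\|\cdot\|_{0,w}$ uniformly in $\mu$. For $H_0$ and $H_1$, this holds because their kernels have one sign and involve only points with larger $x$, where $w$ is larger. For $cI$, use $c\in L^2_xL^\infty_{u,y}$ and $\sup_x\|wIv\|_{L^2_{u,y}}\le\|wv\|$. Similarly $\|wc\tau\|\le C\|w\tau\|_\Gamma$.

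The Leibniz rule, (9) and interpolation then show that each operator $A$ in (13) satisfies

$$\|Av\|_{n,w}\le C_n\|v\|_{n,w}+C_{n,\mu}\big(\|v\|_{n-1}+\Lambda_n\|v\|_0\big).$$

When $x\partial_x$ falls on the $I$ in $cI$, one uses $xc\in\mathcal B_1$. Bounds of this form survive composition, so

$$\|\mathcal R\psi\|_{n,w}\le C_n\mathcal N_n(\psi)+C_{n,\mu}\big(\mathcal N_{n-1}(\psi)+\Lambda_n\mathcal N_0(\psi)\big),\tag{24}$$

with the last term absent for $n=0$.

Now iterate $\mathcal L\psi_{i+1}=g+\mathcal R\psi_i$, starting from $\psi_0=0$. By (20) and (24), the iteration is a contraction in $\mathcal N_0$ for large $\mu$. Different values of $\mu$ give equivalent norms, so $\mu$ may be chosen afresh for each $n$. Induction on $n$ then gives

$$\mathcal N_n(\psi_{i+1})\le\tfrac12\mathcal N_n(\psi_i)+C_{n,\mu}\big(\|g\|_n+\Lambda_n\|g\|_0\big).$$

The iterates are bounded in every norm, so by interpolation they converge in every norm. Their limit is the unique solution of (14). Lemma 1 and (12) now give (23). ∎

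## 5. Assembling the Nonlinear Solution

The linear analysis holds about every background with a timelike worldtube. This is what the Nash–Moser theorem requires.

**Theorem 4.** *Consider problem (11) with admissible data on $0\le u\le T$.*

(*a*) *A solution $\gamma\in\mathcal B_2$ exists on $[0,T']\times(0,1]\times S^2$ for some $T'>0$. No smallness condition is needed.*

(*b*) *On any such slab there is at most one solution in $\mathcal B_2$.*

(*c*) *Suppose that the data $\bar d$ have a solution $\bar\gamma\in\mathcal B_2$ on all of $[0,T]$. For each $n$ there are $n'$, $\varepsilon>0$ and $C$ such that any admissible data with $[d-\bar d]_{n'}\le\varepsilon$ have a solution on all of $[0,T]$, and*

$$[\gamma-\bar\gamma]_n\le C\,[d-\bar d]_{n'} .\tag{25}$$

(*d*) *In the setting of (c), let $d(\alpha)$ be a smooth family of admissible data with $d(0)=\bar d$. Then $\alpha\mapsto\gamma(\alpha)\in\mathcal B_2$ is smooth near $\alpha=0$.*

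*Proof.* I use the following form of the Nash–Moser theorem [18, Theorems II.3.1.1 and III.1.1.1]. Suppose that a smooth tame map between tame Fréchet spaces has an invertible derivative throughout an open set, and that the family of inverses is continuous and tame. Then near each point of that set the map has a smooth tame inverse.

Our spaces are tame. The substitution $x=e^{-t}$, $v\mapsto x^{1/2}v$ identifies $\mathcal B_0$ with $H^\infty([0,T]\times[0,\infty)\times S^2)$. Seeley extension makes this space and its flat subspace direct summands of the tame space $H^\infty(\mathbb R^2\times S^2)$. The map $v\mapsto(v'',v|_\Gamma,v'|_\Gamma)$ reduces $\mathcal B_2$ and $\dot{\mathcal B}$ to products of these spaces and their analogues on $\Gamma$.

For $\gamma_*\in\mathcal B_2$ and $v\in\dot{\mathcal B}$, consider the map

$$(\gamma_*,b,v)\mapsto\big(\gamma_*,\ b,\ \Phi(\gamma_*+v;b)-\Phi(\gamma_*;b)\big).$$

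Its last component lies in $\dot{\mathcal B}$. Its derivative is triangular, and has a tame inverse by Proposition 3. Continuity of the inverses follows from (23) and the identity $L_1^{-1}-L_2^{-1}=L_1^{-1}(L_2-L_1)L_2^{-1}$. So near any point $(\gamma_*,b,0)$ there is a smooth tame map $V(\gamma_*,b,z)\in\dot{\mathcal B}$ with

$$\Phi(\gamma_*+V;b)=\Phi(\gamma_*;b)+z,\qquad V(\gamma_*,b,0)=0.\tag{26}$$

*The formal solution.* The derivative $\gamma_u$ enters $E$ only through $h_u$ and the starting value of $N$. In the latter, replace it by the datum $\partial_u\gamma_\Gamma$. Problem (11) then becomes

$$\gamma_u=\mathcal F(\gamma,\partial_u\gamma_\Gamma,b,R_u,f),\qquad\gamma|_{u=0}=\gamma_0,\tag{27}$$

where $\mathcal F$ acts on each cone separately and is smooth tame with values in $\mathcal B_2$. On $\Gamma$, (27) reduces to $\gamma_u=\partial_u\gamma_\Gamma$, so it includes the boundary condition.

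Differentiating (27) determines every Taylor coefficient $\gamma_i=\partial_u^i\gamma|_{u=0}$ as a smooth tame function of $d$. By Borel's lemma, some $\gamma_*\in\mathcal B_2$ has these coefficients. After adding a flat field independent of $x$, we may assume $\gamma_*|_\Gamma=\gamma_\Gamma$. Then

$$z:=f-\Phi(\gamma_*;b)\in\dot{\mathcal B}.$$

*Part (a).* I use a time shift, as in [22]. Extend $z$ by zero to $u<0$, and set $z_t(u)=z(u)-z(u-t)$. As $t\downarrow0$, $z_t\to0$ in $\dot{\mathcal B}$, while $z_t=z$ for $u\le t$. For small $t$, the field $\gamma_*+V(\gamma_*,b,z_t)$ therefore solves (11) on $[0,t]$.

*Part (b).* Two solutions have the same Taylor coefficients, so their difference $v$ lies in $\dot{\mathcal B}$. By Taylor's formula, the linearization of $\Phi$ about one of them, applied to $v$, is quadratic in $v$. On each slab $0\le u\le t$, estimate (23) and interpolation give, for a fixed $m$,

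$$[v]_0\le C[v]_m^2\le C'[v]_0[v]_{2m}.$$

The constants are independent of $t$. Indeed, the energy estimates use only bounds on the coefficients, and $v$ extends by zero to $[-1,t]$, where the Sobolev and interpolation constants are uniform.

Suppose that $v=0$ up to some time $t_0\ge0$. Then $[v]_{2m}\to0$ as $t\downarrow t_0$, and the inequality forces $v=0$ slightly beyond $t_0$. Hence $v=0$ throughout.

*Part (c).* Fix a large $m$, and write $\Delta_d=[d-\bar d]_{n'}$. Choose $n'\ge m$ so that $[\gamma_i(d)-\gamma_i(\bar d)]_m\le C\Delta_d$ for all $i\le m$ whenever $\Delta_d$ is small. With a cutoff $\chi$ equal to one near zero, take as the Borel sum

$$\bar\gamma+\sum_{i\ge0}\chi(u/\epsilon_i)\frac{u^i}{i!}\big(\gamma_i(d)-\gamma_i(\bar d)\big).\tag{28}$$

For $i\le m$, set $\epsilon_i=1$. For $i>m$, choose $\epsilon_i$ so small that the $i$-th term has norm $[\,\cdot\,]_{i-1}$ at most $2^{-i}\Delta_d$. After the correction on $\Gamma$,

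$$[\gamma_*-\bar\gamma]_m\le C\Delta_d,\qquad[z]_{m-n_0}\le C\Delta_d .$$

Every neighborhood of $(\bar\gamma,\bar b,0)$ contains a ball in one of the norms. So for large $m$ and small $\Delta_d$, (26) applies, and $\gamma=\gamma_*+V(\gamma_*,b,z)$ solves (11) on $[0,T]$. Moreover,

$$V(\gamma_*,b,z)=\int_0^1\partial_zV(\gamma_*,b,tz)\,z\,dt .$$

Tameness of $\partial_zV$ gives $[V]_n\le C\Delta_d$, provided that $m$ exceeds $n$ by a sufficiently large fixed amount. This proves (25).

*Part (d).* In (28), choose the $\epsilon_i$ independent of $\alpha$ in a compact interval. Take them so small that, for $i\ge1$, the $i$-th term and its first $i$ derivatives in $\alpha$ have norm $[\,\cdot\,]_{i-1}$ at most $2^{-i}$. Then $\gamma_*$ and $z$ are smooth in $\alpha$, and equal $\bar\gamma$ and $0$ at $\alpha=0$. Since $V$ is smooth, so is the solution. ∎

## 6. Waveforms: Spectroscopy with Error Bounds

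Three practical questions remain. (*a*) Is the computed spacetime a vacuum solution? (*b*) How large is the error in its waveform? (*c*) Does that waveform agree with perturbation theory?

### 6.1. Data from a Cauchy Evolution

A Cauchy evolution supplies the metric only out to a finite radius, so the outer part of the initial cone data must be chosen by hand [4]. This choice does not spoil the Einstein equations.

**Corollary 5.** *Let a smooth vacuum metric of the form (1) be given on a region $\Omega_\epsilon$ with $\epsilon e^{\kappa T}<1$. Suppose that $2\kappa x>|F|$ there, and that $F>0$ on $\Gamma$. Take its worldtube data, any $\mathcal B_2$ extension of its cone data, and $f=0$. Then the solution of Theorem 4 agrees with the given metric where both are defined, and is vacuum all the way to $\mathcal I^+$.*

*Proof.* All radial integrals start at $\Gamma$, so they stay within $\Omega_\epsilon$, and the energy estimates hold on that region. The proof of Theorem 4(*b*) therefore applies there. The two metrics agree near $\Gamma$, so the worldtube constraints hold, and the Bianchi identities propagate them along the rays. ∎

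### 6.2. The Error in the Strain

The coordinates inherited from the worldtube are not inertial at $\mathcal I^+$. I use the standard conversion [2, 3]. On the initial cut of $\mathcal I^+$, choose an inertial time $\tilde u$, a factor $\omega>0$ making $\omega^2h$ a unit sphere metric, and standard angles $\tilde y$ for that metric. This fixes the Bondi frame, and I now count it among the data. With $\mathcal T_0=\partial_u+U^A\partial_A$ at $x=0$, solve

$$\mathcal T_0\tilde y=0,\qquad\mathcal T_0\ln\omega=-\tfrac12\theta,\qquad\mathcal T_0\tilde u=\omega e^{2\beta}.\tag{29}$$

The strain, normalized as the $1/r$ coefficient of the inertial angular metric, is

$$\sigma_{AB}=\omega\,k_{AB}|_{x=0}+2\,\mathrm{TF}\,\tilde D_A\tilde D_B\tilde u,\tag{30}$$

where $\tilde D$ is the connection of $\omega^2h$. Let $\sigma_{\ell m}(\tilde u)$ be its modes in the inertial frame.

**Corollary 6.** *In the setting of Theorem 4(c), take a closed interval of $\tilde u$ whose cuts lie within $0<u<T$ for the reference solution. For each $n$ there are $n'$, $\varepsilon>0$ and $C$ such that $[d-\bar d]_{n'}\le\varepsilon$ implies*

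$$\big|\partial_{\tilde u}^i(\sigma_{\ell m}-\bar\sigma_{\ell m})\big|\le C\,\ell^{-n}\,[d-\bar d]_{n'}\tag{31}$$

*on that interval, for all $i\le n$ and all modes $(\ell,m)$.*

*Proof.* By (25), the smooth tame dependence of the fields in (10), and Sobolev embedding, the values of $h$, $k$, $\beta$ and $U$ at $x=0$ differ from their reference values by $O([d-\bar d]_{n'})$ in any prescribed $C^l$ norm, once $n'$ is large enough. Integration along the curves of $\mathcal T_0$ gives the same bound for the solutions of (29). The bound then holds for (30), and for the inverse of the map $(u,y)\mapsto(\tilde u,\tilde y)$. So it holds for the strain as a function of the inertial coordinates. Integration by parts on the sphere supplies the factor $\ell^{-n}$. ∎

The cases $i=1$ and $i=2$ bound the news and the radiative part of $\Psi_4$. The bound also applies to approximate solutions. Any $\gamma\in\mathcal B_2$, such as a smooth interpolant of numerical output, solves (11) with its own initial values, boundary values and residual $f=\Phi(\gamma;b)$. By uniqueness, it obeys (31) as soon as its data errors and residual are small in the stated norm. One need not assume beforehand that it is close to the true solution.

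### 6.3. Comparison with Perturbation Theory

Schwarzschild, with a worldtube at constant $R>2M$, solves (3)–(8) for all time:

$$\gamma=p=U=0,\qquad e^{2\beta}=R,\qquad W=(1-2Mx/R)/R .$$

It can therefore serve as the reference solution for any $T$.

**Corollary 7.** *Let $d(\alpha)$ be a smooth family of admissible data, with $f=0$, that reduces to Schwarzschild at $\alpha=0$. For any finite $T$, the nonlinear solution exists on $[0,T]$ when $|\alpha|$ is small enough. For every $n$, and in every $C^l$ norm,*

$$\sigma(\alpha)=\sum_{i=0}^n\alpha^i\sigma^{(i)}+O(\alpha^{n+1}),$$

*where the $\sigma^{(i)}$ are obtained by solving (11), (29) and (30) order by order in $\alpha$.*

*Proof.* Theorem 4(*d*) and Taylor's theorem give the expansion. Differentiating (11) in $\alpha$ shows that the Taylor coefficients of $\gamma$ solve the perturbation equations. At each order, two solutions with the same data differ by a flat field, by the linearization of (27). That difference vanishes by Proposition 3. ∎

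For the exterior problem, the case $n=1$ is the counterpart at $\mathcal I^+$ of the agreement observed at finite radius in [1]. The same proof works about any other reference solution.

## 7. Summary

The accuracy of the 3D BH waveforms in [1] was established by comparison with other calculations in special cases. I have shown that, from the worldtube outward, accuracy follows from the nonlinear equations themselves. The Bondi–Sachs problem has a unique solution reaching $\mathcal I^+$, and every mode of the strain obeys a linear error bound. This holds without symmetry or weak-field assumptions, for worldtubes of varying radius, and for data that violate the constraints.

The result has three limits. It concerns finite time intervals, and its constants, which I have not evaluated, depend on the interval and on the reference solution. The bounds lose a finite number of derivatives, so a particular discretization must still be shown to have a small residual in the stronger norm. Finally, the worldtube data are treated as given, so two-way Cauchy-characteristic matching is not covered.
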